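\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newcommand{\ep}{\epsilon}
\newcommand{\ha}{\tfrac12}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Integrable multi-atom matter-radiation models with both counter rotating terms and a free radiation field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermitian integrable models with any number of atoms are constructed, in which the counter rotating terms and the free field term $\omega_f b^\dag b$ are both kept exactly. The main model extends the quantum Rabi model, isotropic or anisotropic and at arbitrary coupling and detuning, by $N$ atoms of arbitrary spin. It has $N$ explicit commuting charges besides the Hamiltonian. The same Gaudin algebra gives Buck-Sukumar and two-photon versions, and a Dicke model in a Kerr medium without interatomic forces. For the Rabi and Dicke type models the whole spectrum is reduced to a single second order differential equation, and the solution is proved to be complete.

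\medskip\noindent PACS: 42.50.Pq, 03.65.Fd, 02.30.Ik
\end{abstract}

\section{Introduction}

In circuit QED and in ion traps the matter-radiation (MR) coupling can be made comparable with the frequency of the radiation mode. A two-level atom is then described by the anisotropic Rabi model
\begin{equation}
H_R=\omega_f b^\dag b+\Delta\sigma^z+g\,(b\sigma^++b^\dag\sigma^-)+g'(b^\dag\sigma^++b\sigma^-),
\label{rabi}
\end{equation}
which is the ordinary Rabi model at $g'=g$. The rotating wave approximation (RWA) sets $g'=0$. It leaves the Jaynes-Cummings (JC) model, which conserves the number of excitations and has many integrable multi-atom extensions. The counter rotating wave (CRW) terms, proportional to $g'$, destroy this conservation law.

Kundu \cite{kundu} obtained multi-atom models with CRW terms from a high spin limit of the elliptic Gaudin model, and pointed out two shortcomings. The term $\omega_f b^\dag b$ is absent and can only be added perturbatively, and only couplings of JC type are reached.

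Later work has taken several directions. For a spin coupled to one mode, the rational six-vertex model with open boundaries gives CRW terms, and Hermitian Hamiltonians can be extracted from it in a quasi-classical limit \cite{amico}. Braak solved the Rabi model \cite{braak}. His method was extended to (\ref{rabi}) \cite{aniso} and to two and three atoms \cite{few}, but it does not supply a family of charges growing with the number of atoms. Batchelor and Zhou found Yang-Baxter structures for the Rabi and Dicke models only at $\Delta=0$ or $\omega_f=0$ \cite{bz}. Recently Batchelor proved that, at nonzero frequency, splitting and coupling, a rational monodromy matrix with polynomial entries can generate these models only trivially \cite{batchelor}. Fully anisotropic Gaudin magnets in an external field are also known \cite{skr07,skr22,claeys,vtl}, but they are pure spin systems.

To our knowledge, therefore, it has remained open whether (\ref{rabi}), with all four parameters nonzero and free, belongs to an integrable interacting system with arbitrarily many atoms.

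\section{Aims and plan of the construction}

We show that it does. Let $g,g'>0$, and add $N$ atoms with spin operators ${\bf S}_j$ of arbitrary spins $s_j\ge\ha$. Our main model is
\begin{equation}
H=H_R+\omega_f\sum_{j=1}^N\Big(\cn z_j\dn z_j\,S^z_j-\sn z_j\dn z_j\,\sigma^xS^x_j-k\sn z_j\cn z_j\,\sigma^yS^y_j\Big),
\qquad k=\frac{g-g'}{g+g'}.
\label{H}
\end{equation}
The Jacobi functions have modulus $k$, and the $z_j$ are any distinct numbers strictly between $0$ and the quarter period. No relation is imposed between $\omega_f>0$, $\Delta$, $g$ and $g'$. For the ordinary Rabi coupling $k=0$, and
\begin{equation}
H=\omega_f b^\dag b+\Delta\sigma^z+g\sigma^x(b+b^\dag)+\omega_f\sum_{j=1}^N\big(\cos z_j\,S^z_j-\sin z_j\,\sigma^xS^x_j\big).
\label{Hiso}
\end{equation}
The commuting charges are given in (\ref{I}) and the spectrum in Section 5.4.

We start from the Gaudin algebra of Skrypnyk's non-skew-symmetric $r$-matrix \cite{skr07,skr22}, and place an oscillator at infinite spectral parameter. For bosons in such models with a conserved excitation number see \cite{skr10,pwave}. This step already gives an integrable Dicke model without RWA, but with a Kerr term.

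For a harmonic field we do not look for $H$ among the Gaudin charges. The energy $E$ is instead made a parameter of the Lax operator, and the Schr\"odinger equation appears as the condition that one charge take the value $\Delta/2$. Exchanging the roles of a coupling and an eigenvalue is the known device of coupling constant metamorphosis \cite{ccm}. The new point is that, for a spin-$\ha$ site with \emph{imaginary} couplings, it turns non-Hermitian Gaudin charges into a Hermitian polynomial system containing (\ref{rabi}). The $XY$ central spin model of \cite{vtl} comes from the same algebra by sending that site to infinity. It has no oscillator and no level splitting for the surrounding spins.

For the solution we combine a Borel transformation with Sklyanin's separation of variables \cite{sklyanin}.

\section{Integrable MR models with a Kerr field}

Put $n=b^\dag b$, $x=(b+b^\dag)/2$ and $y=(b^\dag-b)/2i$, so that
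\begin{equation}
[x,y]=-\tfrac i2,\qquad [n,x]=iy,\qquad [n,y]=-ix,\qquad x^2+y^2=n+\ha .
\label{osc}
\end{equation}
Fix $\kappa>0$ and a number $\mu$. To the atoms attach distinct numbers $\ep_j$, and square roots $\alpha_j,\beta_j$ with
\[
\alpha_j^2=\ep_j+\kappa,\qquad \beta_j^2=\ep_j-\kappa .
\]
The components $(J^1,J^2,J^3)=(X,Y,Z)$ of our Lax operator are
\begin{equation}
X=x+\sum_j\frac{\alpha_jS^x_j}{u-\ep_j},\qquad
Y=y+\sum_j\frac{\beta_jS^y_j}{u-\ep_j},\qquad
Z=\frac u2+\mu-n+\sum_j\frac{\alpha_j\beta_jS^z_j}{u-\ep_j}.
\label{lax}
\end{equation}
With $(p_1,p_2,p_3)=(u-\kappa,\,u+\kappa,\,1)$ they satisfy
\begin{equation}
[J^a(u),J^b(v)]=-i\sum_c\varepsilon_{abc}\,\frac{p_c(u)J^c(u)-p_c(v)J^c(v)}{u-v}.
\label{alg}
\end{equation}
For the oscillator terms this is (\ref{osc}). For each spin it follows from the identity
\[
\frac{p(\ep)}{(u-\ep)(v-\ep)}=-\frac1{u-v}\Big(\frac{p(u)}{u-\ep}-\frac{p(v)}{v-\ep}\Big),\qquad \deg p\le1 .
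\]
At $v=u$ the quotient in (\ref{alg}) becomes $(p_cJ^c)'$, the prime denoting $d/du$. After rescaling $J^a$ by $\sqrt{p_a}$, (\ref{alg}) is the Lax algebra of \cite{skr22}, whose $r$-matrix solves the generalized classical Yang-Baxter equation.

The transfer matrix is
\begin{equation}
\tau(u)=(u-\kappa)X^2+(u+\kappa)Y^2+Z^2 .
\label{tau}
\end{equation}
Its commutativity is a case of a general result \cite{skr07}, and is quickly checked. Let a tilde denote the argument $v$. Since $\sum_{a,c}\varepsilon_{abc}p_ap_c\{J^a,J^c\}=0$, relation (\ref{alg}) gives
\[
[\tau(u),\tilde J^b]=\frac i{u-v}\sum_{a,c}\varepsilon_{abc}\,p_a\tilde p_c\{J^a,\tilde J^c\}.
\]
The identity $\{B,\{A,C\}\}-\{C,\{A,B\}\}=[[B,C],A]$ then yields
\begin{equation}
[\tau(u),\tau(v)]=\frac i{2(u-v)}\sum_{a,b,c}\varepsilon_{abc}\,p_a\tilde p_b\tilde p_c\,[[\tilde J^b,\tilde J^c],J^a]=0,
\end{equation}
because $[\tilde J^b,\tilde J^c]$ is proportional to $\partial_v(\tilde p_a\tilde J^a)$, which commutes with $J^a$.

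Writing $P(u)=u^2-\kappa^2$, we expand in partial fractions:
\begin{equation}
\tau(u)=\frac{u^2}4+(\mu+\ha)u+R_\infty+\sum_j\Big(\frac{P(\ep_j)s_j(s_j+1)}{(u-\ep_j)^2}+\frac{R_j}{u-\ep_j}\Big).
\label{pf}
\end{equation}
The mutually commuting coefficients are
\begin{align}
R_\infty&=(n-\mu)^2-\frac\kappa2\big(b^2+b^{\dag2}\big)+\sum_j\big(\alpha_j\beta_jS^z_j+2\alpha_j\,xS^x_j+2\beta_j\,yS^y_j\big),\label{Rinf}\\
R_j&=2\alpha_j\beta_jQ_j+\alpha_j^2(S^x_j)^2+\beta_j^2(S^y_j)^2,\qquad
Q_j=\beta_jS^x_jX_{(j)}+\alpha_jS^y_jY_{(j)}+S^z_jZ_{(j)} .\label{Rj}
\end{align}
The subscript $(j)$ means that the $j$-th term is omitted from (\ref{lax}) and $u$ is set equal to $\ep_j$.

Now choose a real $\chi\ne0$ and positive couplings $g_j\neq g_j'$, with a common product $g_jg'_j=\rho$ and distinct values of $g_j^2+g_j'^2$. Set
\[
\alpha_j=\frac{g_j+g_j'}\chi,\qquad \beta_j=\frac{g_j-g_j'}\chi,\qquad \kappa=\frac{2\rho}{\chi^2},\qquad \mu=-\frac{\omega_f}{2\chi}.
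\]
Then $H_K=\chi(R_\infty-\mu^2)$ is an \emph{integrable Dicke model without RWA in a Kerr medium},
\begin{align}
H_K={}&\omega_f b^\dag b+\chi(b^\dag b)^2-\frac\rho\chi\big(b^2+b^{\dag2}\big)\nonumber\\
&+\sum_{j=1}^N\Big(\frac{g_j^2-g_j'^2}\chi S^z_j+g_j(bS^+_j+b^\dag S^-_j)+g'_j(b^\dag S^+_j+bS^-_j)\Big),
\label{HK}
\end{align}
with Hermitian charges $R_1,\dots,R_N$. The atoms interact only through the field, and $\omega_f$ is arbitrary.

\section{Integrable MR models with a harmonic field}

For the model (\ref{H}) we use units with $\omega_f=1$, and write $\lambda_\pm=g\pm g'$ and $\delta=\lambda_+\lambda_-$.

\subsection{The energy as a parameter of the Lax operator}

Take $\kappa=2gg'$ and include in (\ref{lax}) a site $j=0$ of spin $s_0=\ha$, with
\begin{equation}
\ep_0=-(g^2+g'^2),\qquad \alpha_0=-i\lambda_-,\qquad \beta_0=-i\lambda_+,\qquad {\bf S}_0=\ha(\sigma^y,-\sigma^x,\sigma^z).
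\label{site0}
\end{equation}
For $j=1,\dots,N$ take
\begin{equation}
\alpha_j=\lambda_+\frac{\dn z_j}{\sn z_j},\qquad \beta_j=\lambda_+\frac{\cn z_j}{\sn z_j},\qquad d_j\equiv\ep_j-\ep_0=\frac{\lambda_+^2}{\sn^2z_j}.
\label{sitej}
\end{equation}
These obey the required relations for $\alpha_j^2$ and $\beta_j^2$, since $k=\lambda_-/\lambda_+$. Finally put $\mu=E-\ep_0/2$.

Multiplying $Q_0$ by $2\sigma^z$ gives
\[
2\sigma^zQ_0=Z_{(0)}-\lambda_+\sigma^xX_{(0)}-\lambda_-\sigma^yY_{(0)} .
\]
On the other hand, (\ref{H}) can be written as
\begin{equation}
H=n+\Delta\sigma^z+\lambda_+\sigma^xx+\lambda_-\sigma^yy+\sum_{j=1}^N\frac{\alpha_j\beta_jS^z_j-\lambda_+\alpha_j\sigma^xS^x_j-\lambda_-\beta_j\sigma^yS^y_j}{d_j}.
\label{H2}
\end{equation}
Comparison with (\ref{lax}) gives the key relation
\begin{equation}
2Q_0-\Delta=\sigma^z(E-H).
\label{key}
\end{equation}
Thus $H\Psi=E\Psi$ is the same equation as $2Q_0\Psi=\Delta\Psi$. Moreover $R_0=\ep_0/2-2\delta Q_0$. Hence $Q_0$ commutes with $\tau(u)$ for $\delta\ne0$, and by continuity in $g'$ also for $\delta=0$.

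\subsection{Conserved charges}

It remains to remove the parameter $E$ from the other charges. For a polynomial $F(E)=\sum_mF_mE^m$ with operator coefficients define $F[H]=\sum_mF_mH^m$, with $H$ standing on the right. Then
\begin{equation}
(FG)[H]=\sum_mF_m\,G[H]\,H^m .
\label{subst}
\end{equation}
Consider the mutually commuting polynomials $U_0=\sigma^z(E-H)$ and $U_j=R_j/(2\alpha_j\beta_j)$, $j\ge1$. Define
\[
I_j=U_j[H]=U_j(0)+S^z_jH .
\]
Since $U_0[H]=0$, equation (\ref{subst}) gives
\[
0=(U_jU_0)[H]=(U_0U_j)[H]=\sigma^z(I_jH-HI_j).
\]
So each $I_j$ commutes with $H$. Equation (\ref{subst}) now gives $(U_lU_j)[H]=I_lI_j$, and therefore
\begin{equation}
[H,I_j]=0,\qquad [I_j,I_l]=0,\qquad j,l=1,\dots,N .
\label{comm}
\end{equation}

The non-Hermitian terms of $U_j(0)$ come from site $0$. By (\ref{H2}) they equal
\[
\frac i{2d_j}\big(\lambda_+\alpha_j\sigma^xS^y_j-\lambda_-\beta_j\sigma^yS^x_j\big)=-\ha[S^z_j,H],
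\]
so they just symmetrize the product $S^z_jH$. We obtain
\begin{align}
I_j={}&\ha\{S^z_j,\,H-b^\dag b\}+\ha\Big(d_j-\frac\delta{d_j}\sigma^z\Big)S^z_j+\beta_j\,xS^x_j+\alpha_j\,yS^y_j
+\frac{\alpha_j^2(S^x_j)^2+\beta_j^2(S^y_j)^2}{2\alpha_j\beta_j}\nonumber\\
&+\sum_{l\ge1,\ l\ne j}\frac{\beta_j\alpha_lS^x_jS^x_l+\alpha_j\beta_lS^y_jS^y_l+\alpha_l\beta_lS^z_jS^z_l}{d_j-d_l}.
\label{I}
\end{align}
This proves our first main result: \emph{for all $N$, all spins $s_j$, all real $\Delta$ and all $g,g'>0$, the multi-atom Rabi model (\ref{H}) is integrable, with the $N$ commuting Hermitian charges (\ref{I}).}

The charges are linear in $b,b^\dag$, and each of their terms involves at most three atoms. They are linearly independent, since $xS^x_j$ occurs only in $I_j$. No nonzero linear combination of them is a polynomial in $H$, because it is of degree one in the field.

The CRW terms cannot be removed by a Bogoliubov transformation together with rotations of the atoms. Otherwise there would be a conserved excitation number $M_f+\sum_{j\ge0}M_j$, with $M_f$ a nonconstant quadratic polynomial in $b,b^\dag$ and $M_j$ acting on atom $j$. Tracing its commutator with $H$ over the atoms $j\ge1$ gives $[M_f+M_0,H_R]=0$. A further trace over atom $0$ gives $M_f=cn+{\rm const}$. The coefficient of $b^\dag$ then reads $cF+[M_0,F]=0$, where $F=g\sigma^-+g'\sigma^+$. Multiplying by $F$ and taking the trace gives $2cgg'=0$, so $M_f$ is constant, a contradiction.

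\subsection{Further models}

In (\ref{H}) only atom $0$ is coupled directly to the field. For real $c_j\ne0$, the Hamiltonians $H+\sum_jc_jI_j$ are \emph{integrable models in which every atom has both rotating and counter rotating couplings to the field}, because $\alpha_j\ne\pm\beta_j$. Their free field term is still exactly $b^\dag b$. The price is the presence of the three-body terms in (\ref{I}).

Nonlinear couplings are obtained as follows. Omit the terms $x$, $y$ and $u/2-n$ from (\ref{lax}), which preserves (\ref{alg}), and put $\mu=E$. Add a site $f$ with ${\bf S}_f=(iK^x,iK^y,K^0)$, where $K^\pm=K^x\pm iK^y$ and $K^0$ generate $su(1,1)$. These operators obey the spin commutation relations, which is all that was used for the sites $j\neq0$ in deriving (\ref{comm}). In (\ref{sitej}) choose
\[
\sn z_f=i\sinh\eta,\qquad \cn z_f=\cosh\eta,\qquad \dn z_f=\cosh\eta',\qquad \sinh\eta'=k\sinh\eta,\quad \eta>0 .
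\]
The result is (\ref{H}), with the same sum over $j=1,\dots,N$ and with $H_R$ replaced by
\begin{equation}
\Delta\sigma^z+\cosh\eta\cosh\eta'\,\big(K^0+\tanh\eta\;\sigma^xK^x+\tanh\eta'\;\sigma^yK^y\big).
\end{equation}
With $K^+=\sqrt n\,b^\dag$ and $K^0=n+\ha$ this is an \emph{integrable multi-atom Buck-Sukumar model without RWA}. With $K^+=b^{\dag2}/2$ and $K^0=n/2+1/4$ it is an \emph{integrable multi-atom two-photon Rabi model}.

\section{Exact solutions through separation of variables}

We use the Bargmann representation $b^\dag=w$, $b=d/dw$. Let $\cE$ be the space of entire functions of exponential type with values in the atomic space. It is invariant under $b,b^\dag$ and lies in the domain of every power of $n$.

Both $H$ and $H_K$ are self-adjoint with compact resolvent, being symmetric perturbations of $n$ and $\chi n^2$ with relative bound zero. Their eigenvalue equations are linear differential systems in $w$. When these are solved for the highest derivative, the coefficients are bounded at large $|w|$. By Gronwall's inequality all eigenvectors therefore lie in $\cE$. The charges are symmetric on $\cE$ and preserve the finite dimensional eigenspaces, so there is an orthonormal basis of joint eigenvectors in $\cE$.

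We first solve
\begin{equation}
\tau(u)\Psi=\Lambda(u)\Psi\quad\mbox{for all }u,\qquad 0\ne\Psi\in\cE ,
\label{eig}
\end{equation}
where $\Lambda$ is (\ref{pf}) with numbers $r_\infty,r_j$ in place of $R_\infty,R_j$. Until Section 5.4 we assume $P(\ep_j)\ne0$ at every site, but no Hermiticity. The answer involves the scalar equation
\begin{equation}
\frac d{du}\Big[(u^2-\kappa^2)\frac{d\phi}{du}\Big]+\Big[\frac14-\Lambda(u)\Big]\phi=0,
\label{ode}
\end{equation}
the number $\ell=\mu-\ha+\sum_js_j$, and two conditions.
\begin{itemize}
\item[(A)] Near each $\ep_j$, (\ref{ode}) has a solution $(u-\ep_j)^{-s_j}h_j(u)$, with $h_j$ holomorphic and $h_j(\ep_j)=1$.
\item[(B)] Near infinity, (\ref{ode}) has a solution $e^{u/2}u^{\mu-1/2}h(u)$, with $h$ holomorphic at $\infty$ and $h(\infty)=1$.
\end{itemize}
In Sections 5.1--5.3 we prove the following criterion: \emph{(\ref{eig}) has a solution if and only if (A) and (B) hold. If $\ell\notin\{0,1,2,\dots\}$, the solution is unique up to a factor.} Conditions of type (A) are familiar from the rational Gaudin model \cite{sklyanin,frenkel}. Condition (B) will express normalizability in the radiation mode.

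\subsection{Triangular form}

We use the change of basis that underlies the modified Bethe ansatz of \cite{skr22}. With $\kappa=2\gamma^2$, $\gamma>0$, put
\[
A=\frac{X+iY}{2\gamma},\qquad V=\frac{(u-\kappa)X+i(u+\kappa)Y}{2\gamma},\qquad B=Z+V-\ha,\qquad C=Z-V+\ha .
\]
Expanding the squares gives $\tau=Z^2-V^2+PA^2$. Relation (\ref{alg}) at $v=u$ gives $[Z,V]=V-PA'-P'A$. Since $BC=Z^2-V^2+V-\frac14-[Z,V]$, we get
\begin{equation}
\tau=P(A^2-A')-P'A+\tfrac14+BC .
\label{tri}
\end{equation}
The residues of $A,B,C$ at $\ep_j$ are
\[
A_j=\frac{\alpha_jS^x_j+i\beta_jS^y_j}{2\gamma},\qquad
B_j,\,C_j=\alpha_j\beta_j\Big(S^z_j\pm\frac{\beta_jS^x_j+i\alpha_jS^y_j}{2\gamma}\Big).
\]
They obey $[A_j,B_j]=-B_j$, $[A_j,C_j]=C_j$ and $[C_j,B_j]=2P(\ep_j)A_j$, and so form a basis of $sl(2)$. The states of atom $j$ can thus be identified with polynomials in $\xi_j$ modulo $\xi_j^{2s_j+1}$, with
\[
B_j=\xi_j,\qquad A_j=s_j-\xi_j\partial_j,\qquad C_j=P(\ep_j)(2s_j\partial_j-\xi_j\partial_j^2),\qquad \partial_j=\partial/\partial\xi_j .
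\]
For the field we use the variable $t=\ha+w/(2\gamma)$. In terms of the degree operator $\cD=t\partial_t+\sum_j\xi_j\partial_j$ one finds
\begin{equation}
A=t+\vartheta(u)-\sum_j\frac{\xi_j\partial_j}{u-\ep_j},\qquad
B=ut+\sum_j\frac{\xi_j}{u-\ep_j}-(\cD-\ell),\qquad
\vartheta(u)=-\frac12+\sum_j\frac{s_j}{u-\ep_j},
\label{AB}
\end{equation}
and
\[
C=(1-t)(u+\partial_t)+\mu+\ha-\sum_jA_j+\sum_j\frac{C_j}{u-\ep_j}=C^{(-1)}+C^{(0)}+C^{(1)},
\]
where $C^{(m)}$ changes the degree by $m$.

We regard these as differential operators on power series in $t,\xi_j$. Commutativity of $\tau(u)$ and the expansion (\ref{pf}) hold there too, since the Casimirs are unchanged. The operators preserve the ideal $\cI$ generated by the $\xi_j^{2s_j+1}$, and physical states are taken modulo $\cI$.

\subsection{Borel transformation}

Let $T$ and $\bar T$ multiply the homogeneous part of degree $M$ of a series by
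\[
(-\ell)(1-\ell)\cdots(M-1-\ell)\qquad\mbox{and}\qquad 1/\Gamma(M-\ell),
\]
respectively. Let $\cO$ be the ring of convergent power series in $t,\xi_j$. A function of $t$ is of exponential type exactly when its $m$-th Taylor coefficient is $O(c^m/m!)$ for some $c$. The degrees in the $\xi_j$ are bounded modulo $\cI$. Hence $T$ maps $\cE$ to $\cO/\cI$, and $\bar T$ maps $\cO/\cI$ to $\cE$. For $\ell\notin\{0,1,\dots\}$ they are mutually inverse up to a constant.

For such $\ell$, conjugation by $T$ multiplies an operator of degree $1$ by $\cD-\ell$ on the right, and one of degree $-1$ by $(\cD-\ell)^{-1}$ on the left. So $TBT^{-1}=f(u)(\cD-\ell)$, where
\begin{equation}
f(u)=ut-1+\sum_j\frac{\xi_j}{u-\ep_j}
\label{f}
\end{equation}
is a multiplication operator. By (\ref{tri}), $\hat\tau=T\tau T^{-1}$ equals
\begin{equation}
\hat\tau=P(\hat A^2-\hat A')-P'\hat A+\tfrac14+f(u)\hat C,\qquad
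\hat A=t(\cD-\ell)+\vartheta(u)-\sum_j\frac{\xi_j\partial_j}{u-\ep_j},
\label{hat}
\end{equation}
with $\hat C=C^{(-1)}+(\cD-\ell)\big(C^{(0)}+C^{(1)}(\cD-\ell)\big)$.

Formula (\ref{hat}) defines a differential operator with polynomial coefficients for \emph{every} $\ell$. By continuity in $\mu$, the $\hat\tau(u)$ always commute, have an expansion (\ref{pf}) with coefficients $\hat R_\infty,\hat R_j$, and satisfy
\begin{equation}
T\tau=\hat\tau T,\qquad \tau\bar T=\bar T\hat\tau .
\label{inter}
\end{equation}

We claim that $\tau$ on $\cE$ and $\hat\tau$ on $\cO/\cI$ have the same eigenvalues $\Lambda(u)$. Only $\ell\in\{0,1,\dots\}$ needs an argument. In that case ${\rm im}\,T=\ker\bar T$ is the finite dimensional invariant space $\cP$ of polynomials of degree at most $\ell$, and $\ker T={\rm im}\,\bar T$. Recall that for commuting operators on a finite dimensional space, a joint eigenvalue on a quotient also occurs on the space itself, and the space and its dual have the same joint eigenvalues.

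Let $\Psi$ solve (\ref{eig}). If $T\Psi\ne0$, it is an eigenvector of $\hat\tau$. Otherwise $\Psi=\bar T\Phi$ with $\Phi\notin\cP$, and $(\hat\tau-\Lambda)\Phi\in\cP$ by (\ref{inter}). Then $\Lambda$ occurs on a quotient of the invariant space $\cP+\mathbb C\Phi$, which therefore contains an eigenvector.

Conversely, let $\Phi\ne0$ be an eigenvector of $\hat\tau$. If $\bar T\Phi\ne0$, it solves (\ref{eig}). Otherwise $\Phi\in\cP\cong\cE/\ker T$. There is then a functional $\varphi\ne0$ on $\cE$ with $\varphi\circ\tau=\Lambda\varphi$, which is a finite combination of Taylor coefficients at $t=0$, that is at $w=-\gamma$. Take the nondegenerate bilinear form on $\cE$ in which the standard basis states $|n;m_j\rangle$ are orthogonal, with squares $(-1)^{n+\sum_j(s_j-m_j)}$. Transposition in this form sends $(X,Y,Z)$ to $(-X,Y,Z)$, so $\tau$ is symmetric. The $m$-th derivative at $w=-\gamma$ is the pairing with $(-w)^me^{\gamma w}$. Hence $\varphi$ is the pairing with a vector of $\cE$, and this vector solves (\ref{eig}). The claim is proved.

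\subsection{Separated equations}

Following Sklyanin, we take the zeros of $f(u)$ as coordinates. For small $t,\xi_j$ there is one zero $u_j=\ep_j+\zeta_j$ near each $\ep_j$, and one large zero $u_\infty=1/\nu$. They satisfy
\[
\xi_j=\zeta_j\Big(1-u_jt-\sum_{l\ne j}\frac{\xi_l}{u_j-\ep_l}\Big),\qquad
t=\nu\Big(1-\sum_j\frac{\nu\,\xi_j}{1-\ep_j\nu}\Big).
\]
By the implicit function theorem $(\nu,\zeta_j)$ are holomorphic coordinates at the origin, and $\xi_j/\zeta_j$ and $t/\nu$ are units of $\cO$. In particular $\cI$ is generated by the $\zeta_j^{2s_j+1}$.

Let the index $i$ run over the sites and $\infty$. From $f(u)=t\prod_i(u-u_i)/\prod_j(u-\ep_j)$ we read off
\[
\frac1t=\sum_iu_i-\sum_j\ep_j,\qquad \xi_j=t\,\frac{\prod_i(\ep_j-u_i)}{\prod_{l\ne j}(\ep_j-\ep_l)},
\]
and the chain rule gives
\[
\partial_{u_i}=-t\cD+\sum_j\frac{\xi_j\partial_j}{u_i-\ep_j}.
\]
We now work at points with $t\prod_j\xi_j\ne0$, and substitute $u=u_i$ \emph{after} all derivatives have acted. Then $\hat A(u)$ becomes
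\[
\hat A_i=-\partial_{u_i}-\ell t+\vartheta(u_i)=-t^\ell\big(\partial_{u_i}-\vartheta(u_i)\big)t^{-\ell}.
\]
Since $[\hat A_i,u_i]=-1$, the combination $\hat A^2-\hat A'$ becomes $\hat A_i^2$. The term $f\hat C$ in (\ref{hat}) vanishes. Thus, for $\Phi=t^\ell\Omega\in\cO$,
\begin{equation}
\big[(\hat\tau(u)-\Lambda(u))\Phi\big]_{u=u_i}=t^\ell\cL_{u_i}\Omega,\qquad
\cL_u=(\partial_u-\vartheta)P(\partial_u-\vartheta)+\tfrac14-\Lambda .
\label{sep}
\end{equation}
The equation $\cL_uq=0$ is (\ref{ode}) for
\begin{equation}
\phi=e^{u/2}\prod_j(u-\ep_j)^{-s_j}\,q(u).
\label{phiq}
\end{equation}

We must check that the separated equations are equivalent to the original ones modulo $\cI$. Put $e_\infty=(\hat R_\infty-r_\infty)\Phi$ and $e_j=(\hat R_j-r_j)\Phi$. Then (\ref{sep}) reads
\[
t^\ell\cL_{u_\infty}\Omega=e_\infty+\sum_j\frac{\nu\,e_j}{1-\ep_j\nu},\qquad
t^\ell\zeta_j\cL_{u_j}\Omega=e_j+\zeta_j\Big(e_\infty+\sum_{l\ne j}\frac{e_l}{u_j-\ep_l}\Big).
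\]
The matrix acting on the $e_i$ is the identity at the origin, and so is invertible over $\cO$. Therefore all $e_i$ lie in $\cI$ if and only if $\cL_{u_\infty}$ and all $\zeta_j\cL_{u_j}$ annihilate the class of $\Omega$ in
\[
u_\infty^\ell\,\cO/\cI=u_\infty^\ell\,\mathbb C\{\nu\}\otimes\bigotimes_j\mathbb C[\zeta_j]/(\zeta_j^{2s_j+1}),
\]
where $\mathbb C\{\nu\}$ denotes convergent series. Each operator acts in its own factor, since
\begin{align}
\zeta_j\cL_{u_j}\zeta_j^m&=P(\ep_j)\,m(m-2s_j-1)\,\zeta_j^{m-1}+O(\zeta_j^m),\label{loc1}\\
\cL_uu^{\ell-m}&=-m\,u^{\ell-m+1}+O(u^{\ell-m}).\label{loc2}
\end{align}
The joint kernel is thus the tensor product of the separate kernels.

By (\ref{loc1}), the equations at orders $\zeta_j^0,\dots,\zeta_j^{2s_j-1}$ determine an element $q_j$ of the $j$-th kernel from its constant term. The equation at order $\zeta_j^{2s_j}$ is the one obstruction in the Frobenius recursion. So this kernel is one dimensional if (A) holds at $\ep_j$, and zero otherwise.

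By (\ref{loc2}), up to a factor there is exactly one formal solution $q_\infty\in u^\ell\mathbb C[[1/u]]$, and it starts with $u^\ell$. The kernel at infinity is one dimensional if this series converges, which is (B), and zero otherwise.

Together with Section 5.2 this proves the criterion. For $\ell\notin\{0,1,\dots\}$ it also gives the eigenvector:
\begin{equation}
\Psi=\bar T\Big[t^\ell q_\infty(u_\infty)\prod_jq_j(u_j)\Big]\pmod{\cI}.
\label{vec}
\end{equation}

\subsection{The spectrum}

By the Frobenius recursion, (A) is one polynomial equation in the coefficients of $\Lambda$ for each site. For $s_j=\ha$ let $\Lambda_j$ be the constant term of the Laurent series of $\Lambda$ at $\ep_j$, and write $h_j=1+c\,(u-\ep_j)+\cdots$. The first two nontrivial orders of (\ref{ode}) give $P(\ep_j)c=\ep_j/2-r_j$ and $(\ep_j/2-r_j)c=\Lambda_j$. So (A) becomes
\begin{equation}
(r_j-\ep_j/2)^2=P(\ep_j)\Lambda_j ,
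\label{quad}
\end{equation}
a quadratic relation of the kind known for spin magnets \cite{claeys}.

Condition (B) is one transcendental equation, the vanishing of a Stokes multiplier. Indeed, by the existence theorem at an irregular singular point of rank one \cite{olver}, there is a unique solution $\phi_1=e^{u/2}u^{\mu-1/2}h(u)$ for which $h$ has an asymptotic series $1+O(1/u)$ in closed subsectors of $-\pi/2<\arg u<5\pi/2$. The function $\phi_2=e^{u/2}u^{\mu-1/2}h(ue^{2\pi i})$ is a solution too, so
\begin{equation}
G=P\,(\phi_1\phi_2'-\phi_1'\phi_2)
\end{equation}
is independent of $u$. If $G=0$, then $h(ue^{2\pi i})$ is a multiple of $h(u)$, and the limit $u\to+\infty$ shows that the factor is $1$. Then $h$ is single valued and bounded, which gives (B). The converse follows from uniqueness. Hence (B) is equivalent to $G=0$.

For the Kerr model (\ref{HK}) this completes the solution. Its energies are exactly the values $\chi(r_\infty-\mu^2)$ on the solutions of (A) and $G=0$.

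For the model (\ref{H}) we need one more identity, namely
\begin{equation}
\tau(u)=\frac{3\delta^2}{4(u-\ep_0)^2}+\frac{\ep_0/2-2\delta Q_0}{u-\ep_0}+4Q_0^2+O(u-\ep_0).
\label{laurent}
\end{equation}
Only the constant term has to be checked. Let $\bar J^a(u)$ be (\ref{lax}) without site $0$, and put $(c_1,c_2,c_3)=(\beta_0,\alpha_0,1)$, so that $c_a^2=p_a(\ep_0)$. For cyclic $(a,b,d)$ the residue of $J^d$ at $\ep_0$ is $c_ac_bS^d_0$. The constant term of $\tau$ is therefore
\[
\sum_ac_a^2(\bar J^a)^2+2\sum_{\rm cyclic}c_ac_bS^d_0\,(p_d\bar J^d)'\qquad\mbox{at }u=\ep_0 .
\]
Squaring $2Q_0=2\sum_ac_aS^a_0\bar J^a$ with the Pauli algebra and $[\bar J^a,\bar J^b]=-i(p_d\bar J^d)'$ gives the same expression. This proves (\ref{laurent}).

Now let $H\Psi=E\Psi$ and $I_j\Psi=\iota_j\Psi$, and take $\mu=E-\ep_0/2$. Then $2Q_0\Psi=\Delta\Psi$ by (\ref{key}), and $U_j(E)\Psi=I_j\Psi$. This fixes all the $r_j$, and (\ref{laurent}) fixes $r_\infty$. So $\Psi$ solves (\ref{eig}) with
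\begin{align}
\Lambda(u)&=\frac{3\delta^2}{4(u-\ep_0)^2}+\frac{\ep_0/2-\delta\Delta}{u-\ep_0}+\Delta^2+W(u)-W(\ep_0),\label{Lam}\\
W(u)&=\frac{u^2}4+\Big(E+\frac{1-\ep_0}2\Big)u+\sum_{j=1}^N\Big(\frac{\alpha_j^2\beta_j^2s_j(s_j+1)}{(u-\ep_j)^2}+\frac{2\alpha_j\beta_j\iota_j}{u-\ep_j}\Big).\nonumber
\end{align}

Suppose first that $\delta\ne0$. For any solution of (\ref{eig}) with this $\Lambda$, the residue at $\ep_0$ gives $2Q_0\Psi=\Delta\Psi$, hence $H\Psi=E\Psi$. The other residues then give $I_j\Psi=\iota_j\Psi$. Condition (A) at $\ep_0$ holds identically, by (\ref{quad}).

For the ordinary Rabi coupling $\delta=0$ we have $P(\ep_0)=0$, and the argument needs a small change. We take $\Delta\neq0$, since at $\Delta=0$ the operator $\sigma^x$ is conserved and (\ref{Hiso}) is elementary. Site $0$ now enters (\ref{lax}) only through the term $ig\sigma^x/(u-\ep_0)$ in $Y$. Thus $\sigma^x$ commutes with $\tau(u)$, while it anticommutes with $Q_0$.

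In the sector $\sigma^x=-1$ we have $A_0=\ha$, $B_0=C_0=0$ and $R_0=r_0=\ep_0/2$. Sections 5.1--5.3 apply to this sector if we keep the terms with $s_0=\ha$ in $\vartheta$, $\ell$ and (\ref{phiq}), and omit the variables $\xi_0,u_0$ and condition (A) at $\ep_0$. A solution $\Psi_-$ of (\ref{eig}) in this sector satisfies $4Q_0^2\Psi_-=\Delta^2\Psi_-$, by (\ref{laurent}). Hence
\begin{equation}
\Psi=(1+2Q_0/\Delta)\Psi_-
\label{lift}
\end{equation}
is a nonzero joint eigenvector of $H$ and the $I_j$. Conversely, $2Q_0\Psi=\Delta\Psi$ shows that every joint eigenvector is obtained in this way from its component $\Psi_-$.

We arrive at our second main result. \emph{Let $g,g'>0$, with $\Delta\ne0$ if $g=g'$. The numbers $E,\iota_1,\dots,\iota_N$ are joint eigenvalues of $H,I_1,\dots,I_N$ if and only if equation (\ref{ode}), with $\Lambda$ given by (\ref{Lam}), satisfies the $N$ polynomial conditions (A) at $\ep_1,\dots,\ep_N$ and the condition $G=0$. If}
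\[
\ell=E+\ha(g^2+g'^2)+\sum_{j=1}^Ns_j
\]
\emph{is not a nonnegative integer, the joint eigenvector is unique up to a factor. It is given by (\ref{vec}), followed by (\ref{lift}) when $g=g'$.} Thus no level is missed, including those with integer $\ell$, and there are no spurious solutions.

For integer $\ell\ge0$ the series $q_\infty$ may be a polynomial $\prod_{a=1}^\ell(u-v_a)$. Evaluating $\cL_uq_\infty=0$ at those roots which are not singular points then gives the Bethe equations
\begin{equation}
\frac12+\frac{v_a}{v_a^2-\kappa^2}+\sum_{b\ne a}\frac1{v_a-v_b}=\sum_{j=0}^N\frac{s_j}{v_a-\ep_j}.
\end{equation}
These are multi-atom analogues of Judd's isolated solutions, and at $N=0$ they provide two checks. For $g\ne g'$, the solution $q=1$ has $c=\ha$ in the derivation of (\ref{quad}). This gives $2\Delta=g^2-g'^2$ and $E=-(g^2+g'^2)/2$, the lowest level crossing of (\ref{rabi}) \cite{aniso}. For $g=g'$ and $\zeta=u+2g^2$, the equation $\cL_uq=0$ reads
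\[
\zeta(\zeta-4g^2)q''+\zeta(\zeta+1-4g^2)q'-(\ell\zeta+\Delta^2)q=0 .
\]
The solution $q=\zeta$ gives $E=1-g^2$ and $\Delta^2+4g^2=1$, which is Judd's first condition \cite{judd}.

\section{Concluding remarks}

Both restrictions noted in \cite{kundu} have been removed. The free field term is part of the integrable Hamiltonian at any value of $\omega_f$, and Buck-Sukumar and two-photon couplings are covered along with the linear one. The main model contains the full Rabi model. Its eigenvalue problem, a differential system with $2\prod_{j=1}^N(2s_j+1)$ components, reduces for every $N$ to the scalar equation (\ref{ode}).

There is no conflict with the obstructions of \cite{bz,batchelor}. Our Lax operator depends on the energy, and $H$ is not a coefficient of its transfer matrix. At $N=0$ the construction yields no new conserved operator. The additional charges appear with the additional atoms.

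Some limits remain. In (\ref{H}) the frequency and the two exchange couplings of each added atom are fixed by one parameter $z_j$. The ordinary Dicke model, with a harmonic field and no interatomic forces, is not among our models. As for the Rabi model itself, the condition $G=0$ is transcendental. For the Buck-Sukumar and two-photon versions we have proved integrability, but have not derived the spectrum.

The simplest new case is (\ref{Hiso}) with $N=1$ and $s_1=\ha$. A second qubit with Hamiltonian $\omega_1S^z_1$ is coupled to the Rabi qubit by $-J\sigma^xS^x_1$, and the charge $I_1$ exists when $\omega_1^2+J^2=\omega_f^2$. This is a single tuning condition, independent of $g$ and $\Delta$, which makes it a natural candidate for a test in circuit QED.

\end{document}
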